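# A short elementary proof of Yayama's theorem on factors of Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yayama proved that, on a subshift with specification, a factor of the Gibbs measure of an almost additive potential is mixing, and is both the unique invariant Gibbs measure and the unique equilibrium state of an explicit sequence of functions. We derive all three assertions from one lemma about finite sums, proved with the parallelogram law and Jensen's inequality. The proof uses no ergodic theorem, martingale theorem, decomposition of measures or variational principle, and it does not need ergodicity as an intermediate step.

## 1. The theorem

Subshifts are one-sided and have finite alphabets, and $\sigma$ denotes the shift. A *word* is an allowable word of the subshift in question, $|w|$ is its length, and $[w]$ is its cylinder. Measures are Borel probability measures. A subshift has *specification* if there is $p\ge1$ such that for all words $u,v$ there is a word $uwv$ with $|w|=p$. Following the standing convention of [Y1, §2], factor maps are one-block maps, so they also act on words.

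Let $\Phi=\{\log\phi_n\}_{n\geq 1}$, where the $\phi_n$ are positive continuous functions on a subshift.

* $\Phi$ is *almost additive* if there is $C$ with $|\log\phi_{n+l}-\log\phi_n-\log\phi_l\circ\sigma^n|\le C$ for all $n,l$.
* $\Phi$ is *subadditive* if $\phi_{n+l}\le\phi_n\cdot\phi_l\circ\sigma^n$. It is *asymptotically subadditive* if for each $\varepsilon>0$ some subadditive $\{\log\psi_n\}$ satisfies $\limsup_n\frac1n\|\log\phi_n-\log\psi_n\|_\infty\le\varepsilon$.
* $\Phi$ has *bounded variation* if there is $M$ such that $\phi_n(x)\le M\phi_n(x')$ for all $n$ and all $x,x'$ in a common $n$-cylinder.

The *pressure* of $\Phi$ is
$$P(\Phi)=\limsup_{n}\frac1n\log Z_n,\qquad Z_n=\sum_{|w|=n}\max_{[w]}\phi_n .$$
The definition by $(n,\varepsilon)$-separated sets, also used in [Y1], gives the same number. Indeed, for small $\varepsilon$, choosing one point in each $n$-cylinder gives a separated set. Conversely, the number of points of a separated set in any $n$-cylinder is bounded independently of $n$.

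A measure $\rho$ is *Gibbs* for $\Phi$ if $\rho[x_1\dots x_n]\big/\big(e^{-nP(\Phi)}\phi_n(x)\big)$ is bounded away from $0$ and $\infty$, uniformly in $x$ and $n$. An *equilibrium state* is an invariant measure $m$ that maximizes
$$E_\Phi(m)=h_m(\sigma)+\lim_n\frac1n\int\log\phi_n\,dm .$$
Here $h_m(\sigma)=\lim_n H_n(m)/n$, where $H_n(m)=-\sum_{|w|=n}m[w]\log m[w]$.

**Theorem** (Yayama [Y1, Theorem 3.1]). *Let $\pi:X\to Y$ be a factor map between subshifts, where $X$ has specification. Let $\mathcal F=\{\log f_n\}$ be almost additive on $X$ with bounded variation, let $\mu$ be its invariant Gibbs measure, and let $\nu=\pi\mu$. Define $\mathcal G=\{\log g_n\}$ on $Y$ by*
$$g_n(y)=\sum_{u:\ \pi u=y_1\dots y_n}f(u),\qquad\text{where } f(u)=\max_{[u]}f_{|u|}.$$
*Then $\mathcal G$ is asymptotically subadditive and has bounded variation. The measure $\nu$ is the unique invariant Gibbs measure for $\mathcal G$, it is the unique equilibrium state for $\mathcal G$, and it is mixing. Moreover,*
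$$P(\mathcal F)=\sup E_{\mathcal F}=\sup E_{\mathcal G}=P(\mathcal G),$$
*where the suprema are over the invariant measures on $X$ and on $Y$ respectively.*

In [Y1], $g_n(y)$ is the supremum of $\sum f_n(x_u)$ over all choices of points $x_u\in[u]$ with $\pi u=y_1\dots y_n$. This is the same function.

About $\mu$ we use only that it is invariant and Gibbs. Its uniqueness and mixing, due to Barreira [Ba] and Mummert [M], come out of the proof. Its existence, which the theorem presupposes, is reproved in the appendix.

## 2. Earlier proofs, and what is new

**The original proof.** Yayama constructs a second Gibbs measure on $Y$ and proves it ergodic, in five lemmas [Y1, Lemmas 3.8–3.12]. She refers to the arguments of [Ba] for uniqueness and mixing, quotes the nonadditive variational principle, and then identifies the constructed measure with $\pi\mu$.

**Feng's theorem.** Feng [F, Theorem 5.5] proved that a quasi-multiplicative subadditive potential has a unique equilibrium state, which is ergodic and Gibbs. This can be applied to $\mathcal G$, but it moves the work into the cited theorem. Barral and Feng [BF] treat factor maps between full shifts. The recent paper [Y2] characterizes the existence of Gibbs measures for general sequences, and quotes [F] for uniqueness in the quasi-multiplicative case.

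**The shortest route from known arguments.** The best proof I can assemble from the literature starts by summing the Gibbs inequality over fibres, as in [Y1, Theorem 3.7]. It then needs three further arguments.

1. *Ergodicity and mixing.* One extends a lower bound on correlations from cylinders to Borel sets, deduces that the tail $\sigma$-algebra is trivial, and applies the reverse martingale theorem. Alternatively, one quotes the mixing of $\mu$ from [Ba, M].
2. *Uniqueness of the Gibbs measure.* One uses the theorem that an invariant measure which is absolutely continuous with respect to an ergodic measure equals it.
3. *Uniqueness of the equilibrium state.* The Adler–Weiss–Bowen argument ([Bo]; see [CT, §3.2]) uses Lebesgue decomposition, affinity of entropy, approximation of a singular set by cylinders, and a split entropy estimate. Benoist, Jakšić, Pautrat and Pillet [BJPP] give a shorter argument in a related setting. They bound the finite-block relative entropies by subadditivity, pass to the infinite system by lower semicontinuity, and deduce absolute continuity. Both arguments also need ergodicity and the theorem in item 2.

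**What is new.** We replace all three arguments by the single lemma of §3. The lemma allows a non-invariant measure, so mixing and the two uniqueness statements become special cases of it. Its proof involves only functions of finitely many coordinates, and uses none of the results listed in items 1–3.

Besides elementary inequalities, the whole proof uses three textbook facts: Fekete's lemma, the subadditivity of $H_n$, and the fact that mixing can be checked on cylinders.

The novelty claimed is the proof. The statement of the lemma can also be derived from the tools in items 1–3, and the ingredients have precedents.

* The relative entropy bound for equilibrium states is the one in [BJPP].
* Chazottes and Redig [CR] test the Donsker–Varadhan inequality on sums of translates, assuming Gaussian concentration. We need only that a variance tends to zero.
* Estimating variances by repeated halving is a standard device for $\rho$-mixing sequences; see [I].

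## 3. The lemma

For measures $\lambda,\rho$ on a subshift, with $\rho$ positive on cylinders, put
$$D_n(\lambda\,|\,\rho)=\sum_{|w|=n}\lambda[w]\log\frac{\lambda[w]}{\rho[w]} .$$
Terms with $\lambda[w]=0$ are omitted, here and below.

**Lemma.** *Let $\rho$ be an invariant measure that is positive on cylinders. Suppose there are $p\ge1$ and $0<c\le1$ such that*
$$\rho\big([u]\cap\sigma^{-|u|-p}[v]\big)\ge c\,\rho[u]\,\rho[v]\qquad\text{for all words }u,v. \tag{L}$$
*Let $\lambda$ be a measure, not necessarily invariant, with $\sup_nD_n(\lambda\,|\,\rho)<\infty$. Then*
$$\lambda(\sigma^{-n}[z])\to\rho[z]\qquad\text{for every word }z .$$
*In particular, if $\lambda$ is invariant, then $\lambda=\rho$.*

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\rho)$. Let $a=\alpha(x_1\dots x_n)$ and $b=\beta(x_{n+p+1}\dots x_{n+p+l})$ be real functions with $\rho$-mean zero. By (L) and invariance,
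$$\|a-b\|^2\ge c\sum_{|u|=n,\ |v|=l}\rho[u]\rho[v]\,\big(\alpha(u)-\beta(v)\big)^2=c\,\big(\|a\|^2+\|b\|^2\big).$$
The parallelogram law then gives
$$\Big\|\frac{a+b}2\Big\|^2\le\Big(1-\frac c2\Big)\,\frac{\|a\|^2+\|b\|^2}{2}. \tag{1}$$

Suppose the conclusion fails for a word $z$. Then, for one of the two functions $\psi=\pm(\mathbf 1_{[z]}-\rho[z])$, there are $\varepsilon>0$ and times $n_1<n_2<\cdots$ with
$$\int\psi\circ\sigma^{n_i}\,d\lambda\ge\varepsilon,\qquad n_{i+1}\ge n_i+|z|+p .$$
Every average of $2^k$ consecutive terms of the sequence $(\psi\circ\sigma^{n_i})_i$ has squared norm at most $(1-c/2)^k$. This is clear for $k=0$, and the inductive step is (1) applied to the averages of the two halves. So the average $A_k$ of the first $2^k$ terms satisfies
$$|A_k|\le1,\qquad\int A_k\,d\lambda\ge\varepsilon,\qquad\|A_k\|\to0 .$$

Let $B=\sup_nD_n(\lambda\,|\,\rho)$ and $t>0$. Choose $N$ so that $A_k$ depends only on the first $N$ coordinates. By Jensen's inequality,
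$$t\varepsilon-B\le\sum_{|w|=N}\lambda[w]\log\frac{e^{tA_k(w)}\rho[w]}{\lambda[w]}\le\log\int e^{tA_k}\,d\rho\le te^t\|A_k\|. \tag{2}$$
The last step uses $e^{tA_k}\le1+te^t|A_k|$ and $\log(1+s)\le s$. Letting $k\to\infty$ gives $t\varepsilon\le B$ for every $t>0$, which is impossible. ∎

## 4. Proof of the theorem

Let $P=P(\mathcal F)$. Let $C$ be the almost additivity constant of $\mathcal F$, $K$ a Gibbs constant for $\mu$, and $p$ the specification gap of $X$.

### Step 1. Three inequalities pass to the factor

We claim that both pairs $(\Phi,\rho)=(\mathcal F,\mu)$ and $(\Phi,\rho)=(\mathcal G,\nu)$ satisfy (L) and
$$\phi_{n+l}\le e^C\,\phi_n\cdot\phi_l\circ\sigma^n, \tag{S}$$
$$K^{-1}e^{-nP}\phi_n(x)\le\rho[x_1\dots x_n]\le Ke^{-nP}\phi_n(x). \tag{G}$$

*On $X$.* Here (S) and (G) are hypotheses. For (L), choose a word $uwv$ with $|w|=p$ and a point $x\in[uwv]$. Almost additivity gives
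$$f_{|uwv|}(x)\ge e^{-2C}\,(\min f_p)\,f_{|u|}(x)\,f_{|v|}(\sigma^{|u|+p}x).$$
Applying (G) to $uwv$, $u$ and $v$, we get
$$\mu\big([u]\cap\sigma^{-|u|-p}[v]\big)\ge\mu[uwv]\ge K^{-3}e^{-2C-pP}(\min f_p)\,\mu[u]\,\mu[v].$$

*On $Y$.* For each word $v$ of $Y$, the set $\pi^{-1}[v]$ is the nonempty disjoint union of the cylinders $[u]$ with $\pi u=v$. Each inequality follows by summing over preimage words.

* Summing $f(uu')\le e^Cf(u)f(u')$ gives (S). Adding the pairs $u,u'$ whose concatenation is not allowable only increases the right side.
* Summing $K^{-1}e^{-|u|P}f(u)\le\mu[u]\le Ke^{-|u|P}f(u)$ gives (G).
* Summing (L) for $\mu$ gives (L) for $\nu$.

This proves the claim. By (S), the sequence $\{C+\log g_n\}$ is subadditive, so $\mathcal G$ is asymptotically subadditive. It has bounded variation because $g_n$ is constant on $n$-cylinders.

### Step 2. Three applications of the lemma

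Let $(\Phi,\rho)$ be either pair. Summing (G) over the words of length $n$ gives $K^{-1}\le e^{-nP}Z_n\le K$. Hence $P(\Phi)=P$, and (G) says that $\rho$ is Gibbs for $\Phi$.

*Mixing.* Fix a word $u$ and let $\lambda=\rho(\,\cdot\cap[u])/\rho[u]$. Then $D_n(\lambda\,|\,\rho)\le-\log\rho[u]$. The lemma gives $\rho([u]\cap\sigma^{-n}[z])\to\rho[u]\rho[z]$ for every word $z$, so $\rho$ is mixing.

*Uniqueness of the Gibbs measure.* Let $m$ be an invariant Gibbs measure for $\Phi$ with constant $K'$. Then $m[w]\le KK'\rho[w]$ for all $w$, so $D_n(m\,|\,\rho)\le\log(KK')$. The lemma gives $m=\rho$.

*Uniqueness of the equilibrium state.* For invariant $m$, put $s_n(m)=H_n(m)+\int\log\phi_n\,dm$. Taking logarithms in (G) and integrating against $m$ gives
$$\big|\,s_n(m)-nP+D_n(m\,|\,\rho)\,\big|\le\log K. \tag{3}$$
With $m=\rho$, this shows that $E_\Phi(\rho)=P$.

Now suppose $E_\Phi(m)\ge P$. By (S) and the subadditivity of $H_n(m)$, the sequence $s_n(m)+C$ is subadditive. Fekete's lemma therefore gives
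$$s_n(m)+C\ge nE_\Phi(m)\ge nP\qquad\text{for all }n.$$
By (3), $D_n(m\,|\,\rho)\le C+\log K$, and the lemma gives $m=\rho$.

Thus $\sup E_\Phi=P=P(\Phi)$, and the supremum is attained only at $\rho$. Since this holds for both pairs, every assertion of the theorem follows. ∎

**Remark 1.** If $f_n=\exp\sum_{i<n}\varphi\circ\sigma^i$ with $\varphi$ in the Bowen class, then $C=0$ and $\mathcal G$ is subadditive. This gives [Y1, Corollary 3.2].

**Remark 2.** If one quotes the mixing of $\mu$ from [Ba, M], then (L) and (1) can be dropped. In that case $\nu$ is mixing as a factor of $\mu$, and the lemma is needed only for invariant $\lambda$ and mixing $\rho$. Take $A_k=\frac1k\sum_{i<k}\psi\circ\sigma^i$. Expanding the square shows that $\|A_k\|\to0$, and (2) finishes the proof of the lemma.

## Appendix. Existence of $\mu$

The theorem takes $\mu$ as given. For completeness we recall the classical construction (compare [Bo], [Ba], [M], [CT, §3.3]). Write $\asymp$ when the ratio of two quantities lies between positive constants that do not depend on the words or lengths involved.

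Almost additivity and bounded variation give $f(uv)\asymp f(u)f(v)$ whenever $uv$ is a word. By specification, for all words $u,v$,
$$\sum_{w:\ |w|=p,\ uwv\text{ a word}}f(uwv)\asymp f(u)f(v), \tag{4}$$
because the sum has at least one term and a bounded number of terms.

Summing (4) over $u$ and $v$ gives $Z_{n+p+l}\asymp Z_nZ_l$. So the numbers $r_n=\log Z_{n-p}$, for $n>p$, satisfy $|r_{n+l}-r_n-r_l|\le Q$ for some constant $Q$. Hence $|r_{jn}/j-r_n|\le Q$ for all $j\geq1$. Since $Z_{n+l}\le e^CZ_nZ_l$, the upper limit defining $P$ is a limit. Letting $j\to\infty$ gives $|nP-r_n|\le Q$. Thus $P$ is finite and $Z_n\asymp e^{nP}$.

Choose measures $\eta_N$ on $X$ with $\eta_N[w]=f(w)/Z_N$ for all words of length $N$. If $|u|=n$ and $p<i<N-n-p$, two applications of (4) give
$$\eta_N(\sigma^{-i}[u])\asymp\frac{Z_{i-p}\,f(u)\,Z_{N-i-n-p}}{Z_N}\asymp e^{-nP}f(u).$$
This covers all but $n+2p+1$ of the indices $0\le i<N$. Cylinders are clopen, so any weak* limit point $\mu$ of $\frac1N\sum_{i<N}\eta_N\circ\sigma^{-i}$ satisfies $\mu[u]\asymp e^{-|u|P}f(u)$. Such a limit point is invariant, and by bounded variation it is Gibbs for $\mathcal F$. ∎
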